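\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\GG}{G}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cok}{Cok}
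\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{The $\K$-theory of $\Mbar_2$ via canonical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Edidin and Hu that the Grothendieck ring of the stack $\Mbar_2$ is free abelian of rank $97$, and we present this ring by five explicit relations. The proof uses no computer algebra, no torus localization, no Riemann--Roch theorem and no description of the inertia stack. The formula of Edidin and Hu for the ideal of relations is not correct as printed. We give a counterexample and prove the corrected formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M_2\subset\Mbar_2$ be the moduli stacks of smooth and of stable curves of genus two, and let $\Delta_1\subset\Mbar_2$ be the divisor of curves with a separating node. The rational Chow ring of $\Mbar_2$ goes back to Mumford \cite{Mum:83}. With integer coefficients, $\M_2$ was treated by Vistoli \cite{Vis:98}, and $\Mbar_2$ by Larson \cite{Lar:21} and again by Di Lorenzo and Vistoli \cite{DLV:21}. The Grothendieck rings of both stacks were studied by Edidin and Hu \cite{EH:24}. Zeng \cite{Zen:26} has since reproved their result for $\M_2$ in characteristic zero and extended it to smooth hyperelliptic curves of any genus.

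The main theorem of \cite{EH:24} says that $\K_0(\Mbar_2)$ is free of rank $97$ and gives a presentation of it. Its proof begins with the strata $\Delta_1$ and $\Mbar_2\setminus\Delta_1$, whose relations are found by representation theory, torus localization and SymPy. Macaulay2 then shows that their Grothendieck groups are free of ranks $65$ and $32$. That the ranks add is deduced from the Riemann--Roch theorem for Deligne--Mumford stacks and Pagani's computation of the cohomology of the inertia stack \cite{Pag:12}. We know of no other proof. Here we give one which treats $\Mbar_2$ as a whole and can be checked by hand.

Let $A=\Z[\epsilon,\lambda^{\pm1},\delta_1^{\pm1}]$ be the representation ring of $\GL_2\times\G_m$. It maps to $\K_0(\Mbar_2)$ by sending $\epsilon,\lambda,\delta_1$ to the classes of the Hodge bundle $\E$, of $\det\E$ and of $\O(\Delta_1)$. Put
\[\gamma=\lambda\delta_1,\qquad u=1-\delta_1^{-1},\]
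and define $w_n,r_n\in A$ for all $n\in\Z$ by
\begin{gather*}
w_0=1+\gamma^{-1},\qquad w_1=\epsilon,\qquad w_{n+1}=\epsilon w_n-\lambda w_{n-1},\\
r_n=w_{n+10}-\gamma w_{n+6}-\gamma^2w_{n+4}+\gamma^3w_n.
\end{gather*}
The exterior square of a virtual representation $r\in A$ is $\wedge^2r=\frac12\bigl(r^2-r(\epsilon^2-2\lambda,\lambda^2,\delta_1^2)\bigr)$.

\begin{thm}\label{thm.main}
The group $\K_0(\Mbar_2)$ is free abelian of rank $97$. The map $A\to\K_0(\Mbar_2)$ is surjective, and its kernel is
\[J=\bigl(u(1-\gamma^2),\ u\epsilon(1-\gamma),\ r_0,\ r_1,\ \wedge^2r_0\bigr).\]
\end{thm}

In \cite[Theorem 1.2]{EH:24} the kernel is described through the strata. Let $I_{\Delta_1}$ be the kernel of $A\to\K_0(\Delta_1)$, and let $I_{\Mbar_2\setminus\Delta_1}\subset A$ be the ideal generated by the kernel of $\Z[\epsilon,\lambda^{\pm1}]\to\K_0(\Mbar_2\setminus\Delta_1)$. That theorem asserts that these ideals have five and three generators, and that
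\begin{equation}\label{eq.printed}
J=(I_{\Delta_1}\cap I_{\Mbar_2\setminus\Delta_1})+(1-\delta_1^{-1})I_{\Delta_1}.
\end{equation}
This equality is false. It becomes true when the three relations on the open stratum are replaced by their extensions to $\Mbar_2$, which involve $\delta_1$.

\begin{thm}\label{thm.strata}
Let $\widetilde I=(r_0,r_1,\wedge^2r_0)$.
\begin{enumerate}
\item The ideal $I_{\Delta_1}$ is generated by the five elements $1-\gamma^2$, $\epsilon(1-\gamma)$, $r_0$, $r_1$, $\wedge^2r_0$. The ideal $I_{\Mbar_2\setminus\Delta_1}$ is generated by the values of $r_0,r_1,\wedge^2r_0$ at $\delta_1=1$.
\item We have $J=(I_{\Delta_1}\cap\widetilde I)+(1-\delta_1^{-1})I_{\Delta_1}$.
\item The element $(1-\lambda^4)(1-\lambda^6)(1-\lambda^{60})$ lies in $I_{\Delta_1}\cap I_{\Mbar_2\setminus\Delta_1}$ but not in $J$. In particular \eqref{eq.printed} fails.
\end{enumerate}
\end{thm}

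Our starting point is that the canonical ring of a stable curve of genus two is a complete intersection of type $(2,6)$. We use this in the relative form developed by Catanese and Pignatelli \cite{CP:06}, following work of Horikawa, Mendes Lopes and Reid. It lets us replace $\Mbar_2$ by an open set in one representation, whose points are conics together with a sextic. We must then excise the sextics with one or two triple zeros. Di Lorenzo and Vistoli \cite{DLV:21} excise the same loci from a vector bundle over their stack of twisted conics in order to compute the Chow ring.

Two observations keep the calculation short. First, all but one of the relations are Koszul classes on $\Pro^1$, and they lie in the prime ideal $(\epsilon,1+\gamma)$. Second, the remaining relation need only be known modulo this prime, and there $\wedge^2r_0$ supplies it. This gives a filtration of $\K_0(\Mbar_2)$ with free quotients of ranks $55$, $32$ and $10$. In Appendix~\ref{app.M2} we recover $\K_0(\M_2)$ as well.

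\subsection{Further directions}
We do not write $\Mbar_2$ itself as the quotient of an open set in a representation. We only do so after adding auxiliary data, whose effect on $\K_0$ is undone by setting one variable equal to $1$. It would be interesting to know whether $\Mbar_{2,1}$ can be handled in the same way.

\begin{remark}[The ground field]
The theorem of \cite{EH:24} on $\Mbar_2$ is stated over $\C$, and we work over $\C$ except in Remark~\ref{rem.char}.
\end{remark}

\section{Background from equivariant $\K$-theory}

For a linear algebraic group $G$ acting on a scheme $X$, let $\K_0(X,G)$ and $\GG_0(X,G)$ be the Grothendieck groups of equivariant vector bundles and of equivariant coherent sheaves. Both are modules over the representation ring $R(G)$. We use the following standard facts \cite{Tho:87}.
\begin{itemize}
\item The two groups agree if $X$ is smooth, and $\K_0(G/H,G)=R(H)$.
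\item If $Z\subset X$ is closed and invariant, $\GG_0(Z,G)\to\GG_0(X,G)\to\GG_0(X\setminus Z,G)\to0$ is exact.
\item Pullback to a vector bundle, or to a torsor under one, is an isomorphism on $\GG_0$.
\item The zero scheme of a regular section of a bundle $V$ has class $e(V)=\sum(-1)^i[\wedge^iV^\vee]$. In particular $e(V)=0$ if $V$ has a nowhere vanishing section.
\item If $E$ is a representation of dimension two and $\Pro^1=\Proj\Sym E$, then $\K_0(\Pro^1,G)$ is spanned over $R(G)$ by the powers of $\xi=[\O(1)]$.
\end{itemize}
We call a composite of equivariant open immersions and vector bundle projections a \emph{tower}. Pullback along a tower is surjective on $\GG_0$.

We also need a form of the usual envelope argument. Let $\nu\colon\widetilde Z\to Z$ be proper and equivariant. For an invariant locally closed subset $X\subset Z$, let $\Cok(X)$ be the cokernel of $\nu_*\colon\GG_0(\nu^{-1}X,G)\to\GG_0(X,G)$.

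\begin{lem}\label{lem.envelope}
Let $Y\subset Z$ be invariant and locally closed, possibly empty, and let $\widetilde Z\to\Pro^1$ be an equivariant map. Suppose that each fiber of $\nu$ over $Z\setminus Y$ is a single point or maps bijectively to $\Pro^1$. Then the $R(G)$-module $\Cok(Z)$ is a quotient of $\Cok(Y)$.
\end{lem}

\begin{proof}
For $X'$ closed and invariant in $X$, the sequence $\Cok(X')\to\Cok(X)\to\Cok(X\setminus X')\to0$ is exact. Suppose that $X$ is nonempty and misses $Y$. Choose a nonempty smooth invariant open set $X^0\subset X$ over which all fibers are of the same kind. By Zariski's main theorem, the reduced preimage of $X^0$ is $X^0$ or $X^0\times\Pro^1$. So $\Cok(X^0)=0$, and $\Cok(X)=0$ by Noetherian induction. Apply this to $\overline Y\setminus Y$ and to $Z\setminus\overline Y$.
\end{proof}

\section{Pushforwards from the projective line}

Write $\epsilon=a+b$ and $\lambda=ab$, where $a,b$ are the standard characters of the diagonal torus $T\subset\GL_2$. The ring $R(T)=\Z[a^{\pm1},b^{\pm1}]$ has basis $1,a$ over $\Lambda=\Z[\epsilon,\lambda^{\pm1}]$. Pushforward from $\Pro^1$ to a point is given by
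\[\chi\bigl(f(\xi)\bigr)=\frac{af(a)-bf(b)}{a-b}.\]
Checking $n=0,1$ and using the recursion, we find
\begin{equation}\label{eq.wr}
\begin{split}
w_n&=\chi\bigl(\xi^n(1-\xi^{-2}\delta_1^{-1})\bigr),\\
r_n&=\chi\bigl(\xi^{n+10}(1-\xi^{-2}\delta_1^{-1})(1-\xi^{-4}\gamma)(1-\xi^{-6}\gamma^2)\bigr).
\end{split}
\end{equation}
The recursion also shows that $w_n\in(w_0,w_1)$ and $r_n\in(r_0,r_1)$ for all $n$. Set
\[\p=(w_0,w_1)=(\epsilon,1+\gamma),\qquad I_0=(1-\gamma)\p+(r_0,r_1),\qquad J_0=u(1-\gamma)\p+(r_0,r_1).\]
Then $J_0\subset I_0\subset\p$, and $J_0$ is generated by the first four relations of Theorem~\ref{thm.main}. Since $A/\p=\Z[\lambda^{\pm1}]$, the ideal $\p$ is prime. It contains neither $1-\gamma$ nor $u$, whose images are $2$ and $1+\lambda$. Finally, put
\[\phi(x)=(x^4-1)(x^6-1).\]
In this section we show that $\p/J_0$ is free of rank $87$.

\subsection{The specialization $\gamma=1$}
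Let $\tr f=f(a,b)+f(b,a)$. Setting $\gamma=1$ maps $A=\Lambda[\gamma^{\pm1}]$ onto $\Lambda$, and
\begin{equation}\label{eq.trace}
w_n\mapsto\tr(a^n),\qquad r_n\mapsto\tr(a^n\phi(a)).
\end{equation}

\begin{lem}\label{lem.55}
The group $\p/I_0$ is free of rank $55$.
\end{lem}

\begin{proof}
Since $\p\cap(1-\gamma)=(1-\gamma)\p$, formula \eqref{eq.trace} identifies $\p/I_0$ with $\tr(R(T))/\tr(\phi(a)R(T))$. The elements $\tr(a^ib^j)$ with $i\ge j$ form a basis of $\tr(R(T))$, so $f\cdot g\mapsto\tr(f(a)g(b))$ is an isomorphism $\Sym^2_\Z\Z[x^{\pm1}]\to\tr(R(T))$. Hence $\p/I_0\cong\Sym^2_\Z\bigl(\Z[x^{\pm1}]/(\phi)\bigr)\cong\Sym^2\Z^{10}$.
\end{proof}

\begin{lem}\label{lem.wedge}
We have $\wedge^2r_0\equiv-\phi(\lambda)\pmod\p$.
\end{lem}

\begin{proof}
Modulo $\p$, the substitution in the definition of $\wedge^2$ sends $(\epsilon,\lambda,\gamma)$ to $(-2\lambda,\lambda^2,1)$. This amounts to setting $\gamma=1$ and then replacing both $a$ and $b$ by $-\lambda$. By \eqref{eq.trace} it sends $r_0$ to $2\phi(\lambda)$, while $r_0^2\in\p$.
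\end{proof}

\subsection{The specialization $\delta_1=1$}
A bar denotes the image in $A/(u)=\Lambda$. In the three-dimensional factorial rings $\Lambda$ and $R(T)$, two elements are coprime if the quotient by them is a finitely generated group.

\begin{lem}\label{lem.33}
The group $\Lambda/(\bar r_0,\bar r_1)$ is free of rank $33$. In particular $\bar r_0$ and $\bar r_1$ are coprime.
\end{lem}

\begin{proof}
Write $[x,y]=R(T)/(x,y)$. If $x$ and $y$ are coprime, then
\begin{equation}\label{eq.additive}
0\to[x,z]\xrightarrow{\ y\ }[x,yz]\to[x,y]\to0
\end{equation}
is exact. If $m,m'$ are monomials whose exponent vectors have determinant $d\neq0$, then $[1-m,1-m']$ is the group ring of a group of order $|d|$, so it is free of rank $|d|$.

Let $g=a^{11}(1-a^{-2})(1-a^{-3}b)(1-a^{-4}b^2)$ and $g'=g(b,a)$. The nine determinants formed from a binomial factor of $g$ and one of $g'$ are positive. By bilinearity their sum is $\det\left(\begin{smallmatrix}-9&3\\3&-9\end{smallmatrix}\right)=72$. So $[g,g']$ is free of rank $72$ by \eqref{eq.additive}. Likewise $[g,a-b]$ is free of rank $2+2+2=6$.

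By \eqref{eq.wr} we have $(a-b)\bar r_0=g-g'$ and $\bar r_1-b\bar r_0=g$. Thus \eqref{eq.additive} gives an exact sequence
\[0\to[\bar r_0,\bar r_1]\to[g,g']\to[g,a-b]\to0.\]
Its first term is therefore free of rank $66$, and it is the sum of two copies of $\Lambda/(\bar r_0,\bar r_1)$.
\end{proof}

\begin{prop}\label{prop.87}
The group $\p/J_0$ is free of rank $87$.
\end{prop}

\begin{proof}
Suppose that $u$ divides $xr_0+yr_1$. Since $\bar r_0,\bar r_1$ are coprime, $(x,y)$ is congruent modulo $u$ to a multiple of $(r_1,-r_0)$, so $xr_0+yr_1\in u\cdot(r_0,r_1)$. Hence $J_0\cap(u)=uI_0$. As $\p\cap(u)=u\p$, we obtain an exact sequence
\[0\to\p/I_0\xrightarrow{\ u\ }\p/J_0\to\bar\p/(\bar r_0,\bar r_1)\to0.\]
The last term is the kernel of $\Lambda/(\bar r_0,\bar r_1)\to\Lambda/(\epsilon,1+\lambda)=\Z$, so it is free of rank $32$. The first is free of rank $55$.
\end{proof}

\section{The canonical ring of a stable curve of genus two}

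\subsection{A space of equations}
Let $G=\GL_2\times\G_m\times\G_m$, let $E,D,L$ be the standard representations of the three factors, and put $\Gamma=\det E\otimes D$. Their classes in $R(G)=A[\ell^{\pm1}]$ are $\epsilon,\delta_1,\ell$ and $\gamma$. Grade $S=\Sym(E\oplus L)=\C[x_0,x_1,y]$ by $\deg x_i=1$ and $\deg y=2$. Let $\cP$ be the corresponding weighted projective stack, with vertex $v=(0:0:1)$. Then $\cP\setminus v$ is a line bundle over $\Pro^1$ with zero section $y=0$.

Consider the representation
\[W=(S_2\otimes D\otimes L^{-1})\oplus(S_6\otimes\Gamma^{-2}).\]
We write its points as pairs $(Q,F)$ with $Q=ty-q(x_0,x_1)$ and $F=cy^3+\cdots$, and we call the curve $Q=0$ in $\cP$ the \emph{conic}. Put
\[W^\circ=W\setminus\bigl(\{t=c=0\}\cup\{t=\disc q=0\}\bigr).\]
There are two kinds of points in $W^\circ$. If $t\ne0$, the conic projects isomorphically to $\Pro^1$, and $F$ restricts to a binary sextic. If $t=0$, the conic is a pair of lines through $v$, and $F$ restricts on each to a cubic in $y$ with leading coefficient $c\neq0$. A \emph{triple point} is a point of the conic, other than $v$, at which the restriction of $F$ vanishes to order at least three. Let $Z\subset W^\circ$ be the set of pairs having a triple point, and put $W^s=W^\circ\setminus Z$.

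For $(Q,F)\in W^s$ consider the curve
\begin{equation}\label{eq.curve}
Q=0,\quad z^2=F\qquad\text{in }\Pro(1,1,2,3).
\end{equation}
If $t\ne0$, it is the double cover of $\Pro^1$ branched along a sextic whose roots are at most double. If $t=0$, it consists of two smooth or nodal Weierstrass cubics which meet in a node at their origins. These are exactly the stable curves of genus two, outside and inside $\Delta_1$ respectively (see for example \cite[Sections 2.4 and 3.2]{Has:05}).

\subsection{Comparison with $\Mbar_2$}
For a family $\pi\colon C\to B$ of stable curves of genus two, the canonical algebra $\cR=\bigoplus_n\pi_*\omega_\pi^n$ is locally free and commutes with base change. Let $\cY$ be the stack of such families together with a line bundle $L$ on $B$ and a map $y\colon L\to\cR_2$ such that $\Sym^2\cR_1\oplus L\to\cR_2$ is surjective. The next lemma is a version of the structure theorem of \cite[Section 4]{CP:06}.

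\begin{lem}\label{lem.torsor}
The curves \eqref{eq.curve} define a map $[W^s/G]\to\cY$, which is a torsor under a vector bundle. The bundles $\E$ and $\O(\Delta_1)$ pull back to $E$ and $D$.
\end{lem}

\begin{proof}
Take bundles $E,D,L$ of ranks $2,1,1$ on $B$, and for the moment let $\Gamma$ be any line bundle. Sections $Q,F$ which lie fiberwise in $W^s$ define a graded algebra $\Sym(E\oplus L\oplus\Gamma)/(Q,z^2-F)$, whose $\Proj$ is a stable curve $\pi\colon C\to B$. The fibers are complete intersections which avoid the singular points of $\Pro(1,1,2,3)$. So this algebra is $\bigoplus_n\pi_*\O_C(n)$, and adjunction gives a canonical isomorphism
\[\omega_\pi\cong\O_C(1)\otimes\det E\otimes D\otimes\Gamma^{-1}.\]
To identify $\Gamma$ with $\det E\otimes D$ is therefore to identify $\O_C(1)$ with $\omega_\pi$. Thus a $B$-point of $[W^s/G]$ is a stable curve together with a presentation of this shape of its canonical algebra. In particular it gives a point of $\cY$.

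Now fix $(C,L,y)\in\cY(B)$, and let us find all presentations which induce it. We must take $E=\cR_1$; put $S=\Sym(E\oplus L)$. The kernel of $S_2\to\cR_2$ is a line bundle, and it determines $D$ and $Q$. Every fiber has equations \eqref{eq.curve}. These can be adapted to the given $y$ by rescaling the variable $y$ and adding a quadric in $x_0,x_1$ to it, operations which preserve $W^s$. Hence, fiberwise and so locally on $B$, the algebra $\cR$ is free over $S/(Q)$ on $1$ and an element of degree three. By completing the square we find a unique line bundle $\Gamma\subset\cR_3$, complementary to $(S/(Q))_3$, whose square lies in $(S/(Q))_6$. It only remains to choose a lift $F\colon\Gamma^2\to S_6$ of the multiplication map, and the lifts form a torsor under a vector bundle.

Finally, $W^s\to\Mbar_2$ is smooth, so the preimage of $\Delta_1$ is reduced. It is therefore the divisor of the section $t$ of $D$.
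\end{proof}

\begin{prop}\label{prop.compare}
Pullback gives an isomorphism $\K_0(\Mbar_2)\cong\K_0(W^s,G)/(1-\ell)$. In particular $A\to\K_0(\Mbar_2)$ is surjective.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.torsor} we have $\K_0(W^s,G)=\K_0(\cY)$. The stack $\cY$ is open in the vector bundle $\cV=\cR_2\otimes L^{-1}$ over $\Mbar_2\times B\G_m$, and $\K_0(\cV)=\K_0(\Mbar_2)[\ell^{\pm1}]$. Its complement $\mathcal H$ is the locus where $C\in\Delta_1$ and $y$ vanishes at the separating node. The square of the residue trivializes $\omega^2$ at a node, so $\mathcal H$ is a subbundle of $\cV|_{\Delta_1}$ with quotient $L^{-1}$. Every class on $\mathcal H$ is restricted from $\cV|_{\Delta_1}$, so its pushforward is divisible by $e(L^{-1})=1-\ell$. Thus $\K_0(\cY)/(1-\ell)=\K_0(\cV)/(1-\ell)=\K_0(\Mbar_2)$. The last assertion holds because $\K_0(W^s,G)$ is a quotient of $R(G)$.
\end{proof}

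\section{Proof of Theorem \ref{thm.main}. The Grothendieck ring of $\Mbar_2$}

From now on $J$ denotes the kernel of $A\to\K_0(\Mbar_2)$. By Proposition~\ref{prop.compare}, we can find it by excising $W\setminus W^\circ$ and then $Z$, and setting $\ell=1$.

\subsection{Excision of $W\setminus W^\circ$}

\begin{lem}\label{lem.conics}
We have $\K_0(W^\circ,G)/(1-\ell)=A/u(1-\gamma)\p$.
\end{lem}

\begin{proof}
The locus $t=\disc q=0$ is the image of the subbundle of $\Pro^1\times W$ on which $t$, $q$ and the derivative of $q$ vanish. Since $[\omega_{\Pro^1}]=\xi^{-2}\lambda$, the quotient bundle has class $\delta_1+\xi^2\delta_1\ell^{-1}+\gamma\ell^{-1}$. By Lemma~\ref{lem.envelope} with $Y=\emptyset$ and by \eqref{eq.wr}, this locus contributes the ideal generated by the elements $u(1-\gamma^{-1})w_n$, which is $u(1-\gamma)\p$. The linear subspace $t=c=0$ contributes the multiples of $u(1-\gamma^2)$, which already lie in this ideal.
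\end{proof}

\subsection{Excision of $Z$}
Let $\widetilde Z\subset W^\circ\times\cP$ be the scheme of pairs $(Q,F)$ with a marked triple point. It is closed in the locus $Q=F=0$, which avoids $v$. So the projection $\nu\colon\widetilde Z\to W^\circ$ is proper, and its image $Z$ is closed. We use the following fact twice.
\begin{itemize}
\item[$(*)$] Suppose that $(t,\disc q)\ne(0,0)$, and let $p,p'\ne v$ be points of the conic with distinct images in $\Pro^1$. Then vanishing to order three along the conic at $p$ and $p'$ imposes six independent linear conditions on $F$.
\end{itemize}
Indeed, if $t\ne0$ then every binary sextic is the restriction of some $F$. If $t=0$, the same is true of every pair of polynomials in $y$ of degree at most two.

\begin{lem}\label{lem.one}
The image of $\GG_0(\widetilde Z,G)$ in $\K_0(W^\circ,G)/(1-\ell)$ is the ideal $(r_0,r_1)$.
\end{lem}

\begin{proof}
Choose in turn a point of $\Pro^1$, a point $p\in\cP\setminus v$ above it, a conic through $p$, and $F$. By $(*)$ this exhibits $\widetilde Z$ as a tower over $\Pro^1$. So $\GG_0(\widetilde Z,G)$ is spanned over $R(G)$ by the powers of $\xi$, and $\widetilde Z$ is smooth of codimension four in $W^\circ\times\cP$.

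It is cut out successively by $Q$, by $F$, and by the first and second derivatives of $F$ along the conic. By adjunction, the cotangent bundle of the conic away from $v$ has class $\xi^{-4}\lambda\ell\cdot\xi^2\delta_1\ell^{-1}=\xi^{-2}\gamma$. So the four equations are sections of line bundles with classes
\[\xi^2\delta_1\ell^{-1},\qquad\xi^6\gamma^{-2},\qquad\xi^4\gamma^{-1},\qquad\xi^2.\]
Modulo $1-\ell$, the pushforward of $\xi^n$ to $W^\circ\times\cP$ is therefore
\[\xi^n(1-\xi^{-2}\delta_1^{-1})(1-\xi^{-6}\gamma^2)(1-\xi^{-4}\gamma)(1-\xi^{-2}),\]
and the last factor is the class of the divisor $\{y=0\}=W^\circ\times\Pro^1$. By \eqref{eq.wr}, the pushforward to $W^\circ$ is $r_{n-10}$.
\end{proof}

Let $N\subset\GL_2$ be the normalizer of $T$, let $\sigma$ be the sign character of $N/T$, and let $\Ind\colon R(T)\to R(N)$ be induction. Since $T$ is abelian of index two, an irreducible representation of $N$ is either induced or one of the characters $\lambda^n,\lambda^n\sigma$. Also $\Ind(1)=1+\sigma$ and $\Ind(a)=\epsilon$.

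\begin{prop}\label{prop.cyclic}
We have $J_0\subset J$, and $J/J_0$ is a cyclic $A$-module killed by $\p$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem.conics} and~\ref{lem.one}, $J$ contains $J_0$ and $J/J_0$ is a quotient of $\Cok(Z)$. Let $Y\subset Z$ be the set of pairs with exactly two triple points. Any other fiber of $\nu$ over $Z$ is a single point or a whole conic with $t\ne0$. By Lemma~\ref{lem.envelope}, it suffices to show that $Y$ is locally closed and that $\Cok(Y)$ is a cyclic $R(G)$-module killed by $\p$.

The set $Y$ lies in the open subset of $W^\circ$ where $F$ has no zero of order at least four on the conic. Over this open set $\nu$ is finite and unramified, with at most two points in a fiber. Hence the scheme $\widetilde Y$ of ordered pairs of distinct triple points is also finite and unramified over it. A finite unramified injection is a closed immersion. So $Y$ is locally closed, $\widetilde Y$ is identified with $\nu^{-1}Y$, and $Y$ is the quotient of $\widetilde Y$ by the exchange of the two points.

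The two triple points have distinct images in $\Pro^1$, and unordered pairs of distinct points of $\Pro^1$ are parametrized by $\GL_2/N$. Choose in turn such a pair, points $p,p'$ above it, a conic through them, and $F$. By $(*)$ this exhibits $Y$ as a tower over $\GL_2/N$, and $\widetilde Y\to Y$ is the pullback of $\GL_2/T\to\GL_2/N$. By flat base change, $\Cok(Y)$ is a quotient ring of
\[\bigl(R(N)/\Ind R(T)\bigr)[\delta_1^{\pm1},\ell^{\pm1}].\]
It is therefore generated by $1$ as an $R(G)$-module, and $\epsilon=1+\sigma=0$ in it.

It remains to see that $\sigma=\gamma$ on $Y$. The binary sextic $t^3F(x_0,x_1,q/t)$ is a regular section of $\Sym^6E\otimes D^3\otimes\Gamma^{-2}$ on $W$, equal to $cq^3$ where $t=0$. At each point of $Y$ it is a nonzero multiple of $(mm')^3$, where $m,m'\in E$ vanish at the images of the two triple points. The line spanned by $mm'$ has class $\lambda\sigma$. So a line bundle of class $(\lambda\sigma)^3\delta_1^3\gamma^{-2}=\sigma\gamma$ is trivial on $Y$.
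\end{proof}

\subsection{The last relation}
To bound the generator of $J/J_0$ we restrict to the pairs
\[Q=x_0x_1,\qquad F=y^3+(\alpha_0x_0^4+\alpha_1x_1^4)y+\beta_0x_0^6+\beta_1x_1^6.\]
Embed $N$ in $G$ so that $E$ is the standard representation, $\Gamma$ is $\sigma$ and $L$ is trivial. Then $N$ preserves this family and acts linearly on it. As a representation the family is $\Sigma=\Sigma_0\oplus\Sigma_1$, where $\Sigma_i$ has coordinates $(\alpha_i,\beta_i)$. The summands have $T$-characters $a^4+a^6$ and $b^4+b^6$, and $N\setminus T$ exchanges them. The part of $\Sigma$ lying in $W^s$ is $\Sigma^s=\Sigma\setminus(\Sigma_0\cup\Sigma_1)$.

\begin{lem}\label{lem.bound}
The kernel of $A\to\K_0(\Sigma^s,N)$ is contained in $\p+(\phi(\lambda))$. Hence so is $J$.
\end{lem}

\begin{proof}
The map $\Sigma_0\sqcup\Sigma_1\to\Sigma_0\cup\Sigma_1$ is an isomorphism away from the origin. The $T$-equivariant class of $\Sigma_1$ in $\Sigma$ is $a^{-10}\phi(a)$, and the $N$-equivariant class of the origin is $e(\Sigma)$. So
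\begin{equation}\label{eq.slice}
\ker\bigl(R(N)\to\K_0(\Sigma^s,N)\bigr)=\Ind\bigl(\phi(a)R(T)\bigr)+\bigl(e(\Sigma)\bigr).
\end{equation}
Restricting characters to the coset $N\setminus T$ gives a homomorphism $R(N)\to\Z[\lambda^{\pm1}]$. It kills induced representations, and its composite with $A\to R(N)$ is reduction modulo $\p$. An element $n$ of the coset exchanges $\Sigma_0$ and $\Sigma_1$, and $n^2$ is the scalar $-\det n$. Hence $e(\Sigma)$ restricts to $\det(1-n^{-1}\mid\Sigma)=(1-\lambda^{-4})(1-\lambda^{-6})=\lambda^{-10}\phi(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The surjection $A\to\K_0(\Mbar_2)$ is pullback along a map to $B(\GL_2\times\G_m)$, so it commutes with $\wedge^2$. Since $r_0\in J$, it follows that $\wedge^2r_0\in J$. By Lemmas~\ref{lem.wedge} and~\ref{lem.bound}, the image of
\[J/J_0\longrightarrow A/\p=\Z[\lambda^{\pm1}]\]
is the ideal $(\phi(\lambda))$, and it is generated by the image of $\wedge^2r_0$. By Proposition~\ref{prop.cyclic} the source is a cyclic module over the domain $A/\p$, so this nonzero map is injective. Therefore $J=J_0+(\wedge^2r_0)$, which is the asserted presentation, and $J\cap\p=J_0$. The latter equality gives an exact sequence
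\[0\to\p/J_0\to\K_0(\Mbar_2)\to\Z[\lambda^{\pm1}]/(\phi(\lambda))\to0.\]
By Proposition~\ref{prop.87}, $\K_0(\Mbar_2)$ is free of rank $87+10=97$.
\end{proof}

\section{Proof of Theorem \ref{thm.strata}. The strata $\Delta_1$ and $\Mbar_2\setminus\Delta_1$}

\subsection{The ideals of the strata}
Weierstrass normal form identifies $\Delta_1$ with $[\Sigma^s/N]$; see \cite[Section 3.1]{Lar:21}. The map $A\to R(N)$ sends $\gamma$ to $\sigma$, $w_n$ to $\Ind(a^n)$ and $r_n$ to $\Ind(a^n\phi(a))$. In particular it is surjective. Evaluating characters on $T$ and on $N\setminus T$ shows that its kernel is $(1-\gamma)\cap\p=(1-\gamma)\p$, which recovers the presentation of $R(N)$ in \cite{EH:24}.

By \eqref{eq.slice}, the module $I_{\Delta_1}/I_0$ is generated by $e(\Sigma)$. The restriction of $e(\Sigma)$ to $T$ is divisible by $\phi(a)$, so $\p$ kills this module by the projection formula. The argument just given for $J/J_0$ now shows that $I_{\Delta_1}=I_0+(\wedge^2r_0)$.

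Since $A\to\K_0(\Delta_1)$ is surjective, the image of $\K_0(\Delta_1)$ in $\K_0(\Mbar_2)$ is the ideal generated by $[\O_{\Delta_1}]=u$. Thus $\K_0(\Mbar_2\setminus\Delta_1)=A/(J+(u))$, which completes the proof of (1). As $\widetilde I\subset I_{\Delta_1}$, the right side of (2) is $\widetilde I+u(1-\gamma)\p$, and this is $J$.

\subsection{The counterexample}
If sections of $(\det\E)^{n_1},\dots,(\det\E)^{n_k}$ have no common zero on a stack, then $\prod_i(1-\lambda^{n_i})$ vanishes in its Grothendieck ring.

On $\Delta_1$, the functions $\alpha_0\alpha_1$, $\beta_0\beta_1$ and $\alpha_0^3\beta_1^2+\alpha_1^3\beta_0^2$ are such sections, with exponents $4,6,12$. On $\Mbar_2\setminus\Delta_1$ the branch sextic is a section of $\Sym^6\E\otimes(\det\E)^{-2}$, so an invariant of degree $d$ gives a section of $(\det\E)^d$. The Igusa invariants of degrees $4,6,10$ vanish simultaneously only at sextics with a root of multiplicity at least three (\cite{Igu:62}; see \cite[Section 2.3]{Has:05}). Hence
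\[(1-\lambda^4)(1-\lambda^6)(1-\lambda^{12})\in I_{\Delta_1},\qquad(1-\lambda^4)(1-\lambda^6)(1-\lambda^{10})\in I_{\Mbar_2\setminus\Delta_1}.\]
Both elements divide $(1-\lambda^4)(1-\lambda^6)(1-\lambda^{60})$. The Chern character of this class on the threefold $\Mbar_2$ is $-1440\,c_1(\E)^3$. It is nonzero, because $\int_{\Mbar_2}c_1(\E)^3=1/2880$ \cite{Mum:83,FP:00}. This proves (3). \qed

\begin{remark}
The step which fails in \cite{EH:24} is in the proof of Proposition 6.3. There the inclusion $\Z[\epsilon,\lambda^{\pm1}]\subset A$ is said to carry relations on $\Mbar_2\setminus\Delta_1$ to relations on $\Mbar_2$. The element above shows that it does not. The proof of freeness in \cite{EH:24} does not use this step.
\end{remark}

\appendix
\section{The Grothendieck ring of $\M_2$}\label{app.M2}

The count in Lemma~\ref{lem.33} also gives \cite[Theorem 1.1]{EH:24}. The strategy, which is to show that the candidate ring is free and then to test it on automorphisms of curves, is that of Zeng \cite{Zen:26}.

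\begin{prop}\label{prop.M2}
Let $h_n=[\Sym^n\E]$. Then $\K_0(\M_2)$ is free abelian of rank $18$, and
\[\K_0(\M_2)=\Lambda/(1+\epsilon\lambda^{-1}h_3-\lambda^{-2}h_8,\ h_1+\epsilon h_2-\lambda^{-1}h_7).\]
\end{prop}

\begin{proof}
By \cite{Vis:98}, $\M_2$ is the quotient by $\GL_2$ of the set of square-free forms in $\Sym^6E\otimes(\det E)^{-2}$, with $\E=E$. So $\Lambda\to\K_0(\M_2)$ is surjective. The first jet of a square-free form vanishes nowhere on $\Pro^1$, so the elements
\[s_n=\chi\bigl(\xi^n(\xi^4-\lambda)(\xi^6-\lambda^2)\bigr)\]
are relations. Any two consecutive ones generate the same ideal, and the relations in the statement are $-\lambda^{-2}s_{-2}$ and $-\lambda^{-1}s_{-3}$. Omitting the factor $1-a^{-2}$ in the proof of Lemma~\ref{lem.33} shows that $\Lambda/(s_0,s_1)$ is free of rank $(40-4)/2=18$.

It remains to see that $\K_0(\M_2)$ has rank at least $18$. The diagonal matrices $\pm(\zeta,\zeta^2)$ fix $x_0^6+x_0x_1^5$ if $\zeta^5=1$, and they fix $x_0^6+x_1^6$ if $\zeta^6=1$. The matrices $(\zeta,\zeta^3)$ with $\zeta^8=1$ fix $x_0^5x_1+x_0x_1^5$. Besides $\pm1$, these three lists contain $8$, $5$ and $3$ conjugacy classes of $\GL_2$, all distinct. Taking traces gives $18$ distinct ring homomorphisms $\K_0(\M_2)\to\C$, and these are linearly independent.
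\end{proof}

\begin{remark}\label{rem.char}
With Brauer characters in place of traces, this proof works over any algebraically closed field of characteristic greater than $5$. Characteristic $5$, which is allowed in \cite{EH:24}, must be excluded, by an argument like the one in \cite{Zen:26} for characteristic $3$. In characteristic $5$ no form in the span of $x_0^6$ and $x_0x_1^5$ is square-free. So $\prod_{i\in\{1,2,3,4,6\}}(1-a^{i-4}b^{2-i})$ vanishes in the $T$-equivariant Grothendieck ring $\K_0(\M_2)\otimes_\Lambda R(T)$. Unlike the $s_n$, this product is nonzero at $(a,b)=(\zeta,\zeta^2)$ for a primitive fifth root of unity $\zeta\in\C$.
\end{remark}

\end{document}
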